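# Full Surplus from Few Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who knows the joint distribution of correlated bidders' values can generically collect the entire surplus. We determine how many samples she needs when she does not know the distribution and requires Bayesian incentive compatibility, participation, and full extraction to hold exactly. Our mechanism, SOS (Score and Offset from Samples), adds to each bidder's payment a scaled score, together with an offset that cancels its mean under truthful bidding. First, under the Crémer–McLean rank condition with $k$ types per bidder, $2k-1$ samples suffice for every compact family of priors, and $2k-2$ do not. The previous bound grows with the number of candidate priors. Second, under the weaker condition of convex independence with margin $\gamma$, the worst-case number is $\Theta(\log^2(1/\gamma))$ for type sets of bounded size. Third, if the number of samples may be random, a single mechanism works for every convexly independent prior and draws arbitrarily few samples in expectation.

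## 1. Introduction

### 1.1 Background and Motivations

When values are correlated, a bidder's value says something about his rivals' bids. Crémer and McLean (1985, 1988) showed that a seller can exploit this through side bets and leave the bidders no rent. The bets are computed from the prior, and a standard objection is that no seller knows the prior so precisely.

Can samples take the place of this knowledge, and how many are needed? Fu et al. (2021) answer the question for dominant-strategy auctions and finitely many candidate priors. Their sample count grows with the number of candidates, so it gives nothing for an infinite family. Albert et al. (2017, 2022) treat infinite families under Bayesian incentives, but their positive results are approximate. To our knowledge, it has remained open whether exact extraction is possible for infinite families in general, and what the sample complexity is under Bayesian incentives.

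Learning the prior does not settle the matter, for two reasons. First, full extraction holds every type at zero utility. Any estimation error then either violates participation or leaves a rent. Second, the bets must work on small differences between beliefs, and detecting a difference of size $\gamma$ takes about $1/\gamma^2$ samples.

Our starting point is the COPE mechanism of Luo et al. (2016), which buys predictions from agents with hidden costs and hidden effort. Its payment has three parts: a base payment, a score scaled to make the desired behavior optimal, and an offset equal to the mean of the scaled score under that behavior. The last two parts control incentives and cost nothing on average.

COPE computes its offset from a known prior. We observe that an unbiased estimate of the offset serves equally well. The score also need not be accurate. Its expected effect on a liar only needs the right sign, since the scale supplies the size. Extraction from samples thus becomes a question about signs of polynomials, and the number of samples is their degree.

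### 1.2 Results and Contributions

- *An exact count under the rank condition.* With at most $k$ types per bidder, $2k-1$ samples suffice for every compact family of priors (Theorem 1). With $k$ types each, some finite family requires that many, whatever the number of bidders and their values (Theorem 4).

- *A tight rate under convex independence.* For fixed type sets, $O(\log^2(1/\gamma))$ samples suffice for all priors with margin at least $\gamma$ (Theorem 2). Two bidders with nine and seven types already require $\Omega(\log^2(1/\gamma))$ (Theorem 5).

- *One mechanism for all priors.* For every $\eta\in(0,1]$, a mechanism that knows nothing about the prior extracts the full surplus under every convexly independent prior, using $\eta$ samples in expectation (Theorem 3).

Section 2 reviews the literature and Section 3 gives the model. Section 4 presents SOS, Section 5 gives the lower bounds, and Section 6 concludes. Proofs are in the Appendix.

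## 2. Related Work

Crémer and McLean (1988) obtain full extraction in dominant strategies under a rank condition, and under Bayesian incentives from convex independence of beliefs. McAfee and Reny (1992) treat continuous types. Robert (1991) studies the effect of limited liability, and Lopomo et al. (2022) the effect of uncertainty about beliefs.

The closest work is Fu et al. (2021). For a finite family $\mathcal F$ of priors that satisfy the rank condition and span a space of dimension $d$, they extract the full surplus with $|\mathcal F|-d+1$ samples. They also show that this count is tight in their dominant-strategy setting. The idea of using samples to build payments, instead of to identify the prior, is theirs. We show that Bayesian incentives remove the dependence on the family. As in their model, bidders report only values. Mechanisms that also ask about the prior (e.g., Caillaud and Robert 2005) are outside our scope.

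Albert et al. (2017) show that no fixed number of samples recovers full extraction along a sequence of priors converging to independence. Albert et al. (2022) learn nearly optimal mechanisms from polynomially many samples when correlation is strong enough, with constraints that hold with high probability. In contrast, our guarantees are exact. For independent types, learning and exact incentive compatibility are studied by Gonczarowski and Weinberg (2021) and Cai et al. (2021).

Several of our tools come from elsewhere. The score in Theorem 1 adapts the determinant mechanism of Kong (2020), which uses $2k$ tasks for peer prediction with $k$ signals. Aznag et al. (2026) study how many samples such payment rules need. Subtracting a score computed on an unrelated sample appears in Dasgupta and Ghosh (2013). Theorems 2 and 5 use the construction and the integral estimate of Newman (1964) for rational approximation, and we clear denominators as in Beigel et al. (1995). Theorem 3 uses a random level with reweighting, as in Rhee and Glynn (2015).

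## 3. Problem Setting

### 3.1 System Model

**Types and priors.** A seller ("she") offers one item to $n\ge2$ risk-neutral bidders. The value of bidder $i$ ("he") lies in a finite set $T_i\subset(0,1]$ with at least two elements. Let $T=\prod_iT_i$ and $k=\max_i|T_i|$. The profile of values is drawn from a prior $D$ on $T$, which the bidders know. The seller knows only a family $\mathcal F$ containing $D$. Every type has positive probability.

When bidder $i$ is fixed, we view $D$ as a matrix. Its rows $D_t$ are indexed by his types $t\in T_i$, and its columns by the rivals' profiles $z\in T_{-i}$. Type $t$ has probability $m_t=\sum_zD_t(z)$ and belief $\mu_t=D_t/m_t$.

**Mechanisms.** After collecting a bid profile $b\in T$, the seller draws a list $Z$ of $N$ independent samples from $D$. Bidder $i$ receives the item with probability $x_i(b,Z)$ and pays $p_i(b,Z)\in\mathbb R$. If his type is $t$, he bids $s$, and the rivals are truthful, his expected payoff is
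$$U_i(t,s)=\mathbb E\big[t\,x_i(s,z,Z)-p_i(s,z,Z)\,\big|\,t_i=t\big].$$

**Conditions on the prior.** The prior satisfies the *rank condition* if every bidder's rows are linearly independent. Equivalently, his Gram matrix $\Gamma_i=DD^{\top}$ has positive determinant. The prior is *convexly independent* if no belief of any bidder is a convex combination of his other beliefs. The first condition implies the second.

To quantify the second condition, put
$$w_{s,t}(D)=m_sD_t-m_tD_s=m_sm_t(\mu_t-\mu_s),$$
$$\operatorname{mar}(D)=\min_{i}\ \min_{s\in T_i}\ \max_{h\in[-1,1]^{T_{-i}}}\ \min_{t\ne s}\ \langle w_{s,t}(D),h\rangle .$$
By the separation theorem, $D$ is convexly independent exactly when $\operatorname{mar}(D)>0$. For $s\neq t$ and any two distributions $D,D'$ on $T$,
$$\|w_{s,t}(D)\|_1\le\tfrac12,\qquad \|w_{s,t}(D)-w_{s,t}(D')\|_1\le2\|D-D'\|_1. \tag{1}$$
The first bound follows from $m_sm_t\le1/4$. For the second, each of the two products in $w_{s,t}$ changes by at most $\|D_s-D'_s\|_1+\|D_t-D'_t\|_1$. Hence $\operatorname{mar}$ is 2-Lipschitz, and $\mathcal C_\gamma=\{D:\operatorname{mar}(D)\ge\gamma\}$ is compact.

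### 3.2 Design Objective

**Definition 1 (BIC and IR).** A mechanism is Bayesian incentive compatible (BIC) under $D$ if $U_i(t,t)\ge U_i(t,s)$ for all $i,t,s$. It is interim individually rational (IR) if $U_i(t,t)\ge0$ for all $i,t$.

**Definition 2 (Full extraction).** A mechanism *extracts the full surplus on $\mathcal F$* if, under every $D\in\mathcal F$, it is BIC and IR and has expected revenue $\mathbb E[\max_it_i]$.

The goal is to achieve full extraction with as few samples as possible.

## 4. The SOS Mechanism

All versions of SOS share the following outline.

> **Algorithm 1: SOS**
>
> Step 1: The seller announces a stake function $\sigma_i$ for each bidder.
>
> Step 2: The bidders submit their bids.
>
> Step 3: A highest bidder receives the item and pays his bid.
>
> Step 4: The seller draws the samples.
>
> Step 5: Each bidder $i$, having bid $s$, also pays $\sigma_i(s)=\sigma_i(s,z,Z)$, which may be negative.

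Step 3 plays the role of COPE's base payment. The stake plays the role of its scaled score and offset.

**Lemma 1.** *Suppose that under $D$ the stakes are integrable and, for all $i$, $t$ and $s\ne t$,*
$$\mathbb E\big[\mathbf 1\{t_i=t\}\,\sigma_i(t)\big]=0,\qquad \mathbb E\big[\mathbf 1\{t_i=t\}\,\sigma_i(s)\big]\ge1. \tag{2}$$
*Then SOS extracts the full surplus under $D$, and truthful bidding is a strict best response.*

We first construct stakes for two settings in which the seller has some information about the prior. We then drop that information.

### 4.1 Two Settings with a Fixed Number of Samples

#### 4.1.1 The Rank Condition

Fix bidder $i$, write $\kappa=|T_i|$, and label his types $1,\dots,\kappa$. For a list of $\kappa$ labels, let $\operatorname{sgn}$ be its sign if it is a permutation, and $0$ otherwise. Let $z^1$ be the rivals' bids. Write the first $2\kappa-1$ samples as $(t^r,z^r)$ for $r=2,\dots,2\kappa$, where $t^r$ is bidder $i$'s coordinate. Define
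$$Y(s)=\operatorname{sgn}(s,t^2,\dots,t^\kappa)\,\operatorname{sgn}(t^{\kappa+1},\dots,t^{2\kappa})\prod_{r=1}^{\kappa}\mathbf 1\{z^r=z^{\kappa+r}\},$$
$$\sigma_i(s)=K\Big(\sum_{s'\in T_i}Y(s')-Y(s)\Big). \tag{3}$$

The score $Y(s)$ has positive mean when $s$ is the bidder's true type, and mean zero otherwise. The sum is therefore an unbiased estimate of the truthful score that does not depend on his bid. This sum is the offset.

**Theorem 1.** *Let $\mathcal F$ be a compact family of priors satisfying the rank condition, and let $\delta=\min_{D\in\mathcal F}\min_i\det\Gamma_i>0$. With stakes (3) and $K=1/\delta$, SOS extracts the full surplus on $\mathcal F$ using $2k-1$ samples.*

The seller needs to know nothing about $\mathcal F$ beyond a lower bound on $\delta$. The proof is in Appendix A.

#### 4.1.2 Convex Independence

Without the rank condition the determinant vanishes, so we use a different offset. Reserve one sample $(t',z')$. From the other samples, compute a vector $\hat h_s\in\mathbb R^{T_{-i}}$ for each possible bid $s$, and set
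$$\sigma_i(s)=K\,\mathbf 1\{t'=s\}\big(\hat h_s(z)-\hat h_s(z')\big). \tag{4}$$
The bidder is thus compared with a sampled bidder whose type really is $s$. By independence,
$$\mathbb E\big[\mathbf 1\{t_i=t\}\,\sigma_i(s)\big]=K\,\big\langle w_{s,t}(D),\,\mathbb E\hat h_s\big\rangle. \tag{5}$$

Since $w_{s,s}=0$, the first condition in (2) holds for every prior, however $\hat h_s$ is chosen. It remains to make (5) positive for $t\ne s$. We do so with a polynomial of low degree.

**Theorem 2.** *For every $\gamma\in(0,1/2]$, SOS with stakes of the form (4) extracts the full surplus on $\mathcal C_\gamma$ using $2^{O(k)}\log^2(|T|/\gamma)$ samples.*

The proof is in Appendix B.

#### 4.1.3 Engineering Takeaways

The seller does not need to learn the prior. With two values per bidder, three samples suffice, however weak the correlation is known to be. She can even dispense with samples if she runs $2k$ independent markets with the same prior and different bidders. Under the hypothesis of Theorem 1, each market can use the bids in the others as its samples.

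What she pays for using few samples is the size of the stakes. More samples bring it down: $\lceil64|T|/\gamma^2\rceil+1$ samples give exact extraction on $\mathcal C_\gamma$ with stakes of absolute value at most $4/\gamma$ (Appendix C, Step 1).

### 4.2 General Setting

#### 4.2.1 Assumptions

We now assume only that $D$ is convexly independent. The seller knows no lower bound on the margin, but she may randomize the number of samples.

#### 4.2.2 Mechanism

Fix $\eta\in(0,1]$. For $j\ge1$, let
$$\gamma_j=2^{-j},\qquad K_j=16\cdot2^j,\qquad M_j=64^{\,j+2}|T|,\qquad q_j=\frac{\eta\,2^{-j}}{M_j+1}.$$
The seller selects level $j$ with probability $q_j$. With the remaining probability she draws no samples and sets all stakes to zero.

At level $j$ she draws $M_j+1$ samples and forms the empirical distribution $\hat D$ of the first $M_j$. She chooses $\hat h_s\in[-1,1]^{T_{-i}}$ to maximize $\min_{t\ne s}\langle w_{s,t}(\hat D),h\rangle$. If
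$$\gamma_j/2\le\operatorname{mar}(\hat D)\le3\gamma_j, \tag{6}$$
she charges the stakes (4) with $K=K_j/q_j$. Otherwise she charges none. The lower test in (6) discards unreliable scores, and the upper test keeps the payments integrable.

#### 4.2.3 Guarantees

**Theorem 3.** *This mechanism draws $\eta$ samples in expectation. Under every convexly independent prior, its payments are integrable and it extracts the full surplus.*

The proof is in Appendix C. The number of samples is always finite but has no upper bound, so the impossibility result of Albert et al. (2017) does not apply.

## 5. Lower Bounds

We now compare SOS with all mechanisms of Section 3.1, including randomized ones and those with unbounded stakes.

**Theorem 4.** *Let $n\ge2$ and $k\ge2$, and let $T_1,\dots,T_n\subset(0,1]$ be any sets of $k$ values each. There is a finite family of full-support priors satisfying the rank condition on which no mechanism with $2k-2$ samples extracts the full surplus.*

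**Theorem 5.** *There are two bidders, with nine and seven types, and a constant $c>0$ such that the following holds. For every $\gamma\in(0,c/4]$, any mechanism that extracts the full surplus on $\mathcal C_\gamma$ with $N$ samples has*
$$N\ge\frac{\ln^2(c/\gamma)}{2\pi^2}.$$

Both proofs read a polynomial off the payments of the lowest type. In Theorem 4 this polynomial must be divisible by a squared determinant. In Theorem 5 a ratio of two such polynomials must switch sharply from large to small. See Appendices D and E.

## 6. Conclusions

Under Bayesian incentives, exact full surplus extraction needs $2k-1$ samples under the rank condition and $\Theta(\log^2(1/\gamma))$ under convex independence, in the worst case. With a random sample size, it needs no information about the prior beyond convex independence.

Like the original theorem, these results assume finite type sets, risk neutrality, and unlimited liability. They make truthful bidding a strict equilibrium, but do not rule out other equilibria. We have not determined the best dependence on $k$ in Theorem 2, or the exact trade-off between the number of samples and the size of the stakes.

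## Appendix: Full Proofs

### A. Proof of Lemma 1 and Theorem 1: The Rank Condition

**Step 1. Proof of Lemma 1.** A truthful bidder gains zero from Step 3 of the algorithm, and his stake has conditional mean zero. So $U_i(t,t)=0$.

If he bids $s\ne t$, he gains at most $|t-s|<1$ from Step 3, while his expected stake is at least $1/m_t\ge1$. So $U_i(t,s)<0$. Finally, the stakes contribute no expected revenue, and Step 3 collects $\max_it_i$. ∎

**Step 2. The mean of the score.** Write $\Gamma=\Gamma_i$. Two independent draws from $D$ have own types $a$ and $b$ and equal rival profiles with probability $\Gamma_{ab}$. The score pairs draw $r$ with draw $\kappa+r$, where draw 1 is the real profile. These pairs are independent, so
$$\mathbb E\big[\mathbf 1\{t_i=t\}Y(s)\big]=\sum_{a_2,\dots,a_\kappa}\operatorname{sgn}(s,a_2,\dots,a_\kappa)\sum_{b_1,\dots,b_\kappa}\operatorname{sgn}(b_1,\dots,b_\kappa)\,\Gamma_{tb_1}\prod_{r=2}^\kappa\Gamma_{a_rb_r}.$$

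The inner sum is the determinant of the matrix formed by rows $t,a_2,\dots,a_\kappa$ of $\Gamma$. It therefore equals $\operatorname{sgn}(t,a_2,\dots,a_\kappa)\det\Gamma$. The two signs are both nonzero only if $s=t$ and $a_2,\dots,a_\kappa$ lists the other types. Hence
$$\mathbb E\big[\mathbf 1\{t_i=t\}Y(s)\big]=(\kappa-1)!\,\det\Gamma\cdot\mathbf 1\{s=t\}.$$

**Step 3. The mean of the stake.** By (3),
$$\mathbb E\big[\mathbf 1\{t_i=t\}\sigma_i(s)\big]=K(\kappa-1)!\,\det\Gamma\cdot\mathbf 1\{s\ne t\}.$$
With $K=1/\delta$, this gives (2) on all of $\mathcal F$. ∎

### B. Proof of Theorem 2: Convex Independence

Fix a bidder $i$ and a bid $s$. Let $r=|T_i|-1$ and $L=|T_{-i}|$, and write $w_t=w_{s,t}(D)$. Throughout, $t$ ranges over the $r$ types other than $s$, and $D\in\mathcal C_\gamma$. We list candidate scores, blend them with rational weights, and then clear denominators.

**Step 1. Candidate scores.** Let $\nu=\gamma^2/(4L)$. For each set $J$ of types other than $s$, let $h_J$ minimize
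$$\sum_{t\in J}(1-\langle w_t,h\rangle)^2+\nu\|h\|_2^2 .$$
Then $h_\emptyset=0$. Otherwise $h_J=W_J^\top(W_JW_J^\top+\nu I)^{-1}\mathbf 1$, where $W_J$ has rows $w_t$ for $t\in J$. So $h_J$ is a rational function of $D$ of degree $O(k)$, with the positive denominator $\det(W_JW_J^\top+\nu I)$.

Comparison with $h=0$ gives $\nu\|h_J\|_2^2\le r$. By (1),
$$|\langle w_t,h_J\rangle|\le B:=\sqrt{rL}/\gamma\qquad\text{for all }t\text{ and }J.$$

**Step 2. One candidate works.** Let $h^\circ$ minimize the differentiable, strictly convex function
$$\Phi(h)=\sum_t\max\{0,1-\langle w_t,h\rangle\}^2+\nu\|h\|_2^2.$$
Its first-order condition is that of $h_J$ for $J=\{t:\langle w_t,h^\circ\rangle<1\}$. So $h^\circ$ is one of the candidates.

Some $h^*\in[-1,1]^L$ has $\langle w_t,h^*\rangle\ge\gamma$ for all $t$. Therefore $\Phi(h^\circ)\le\Phi(h^*/\gamma)\le\nu L/\gamma^2=1/4$. It follows that $\langle w_t,h^\circ\rangle\ge1/2$ for every $t$.

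**Step 3. A rational test.** Let $\Lambda=\lceil\log_2(B+1)\rceil$ and $P(y)=\prod_{l=-1}^{\Lambda}(2^l+y)$. For $y\ge0$ we have $P(y)>0$ and $|P(-y)|\le P(y)$. If $1/2\le y\le B+1/2$, some $l$ in the product satisfies $2^l\le y\le2^{l+1}$, and so $|P(-y)|\le P(y)/3$.

Let $q$ be the least integer with $9^q>2^{2r+1}B$, and define
$$\theta(u)=\frac{P(u-\frac12)^{2q}}{P(u-\frac12)^{2q}+P(\frac12-u)^{2q}}.$$
The denominator is positive and $0\le\theta\le1$. Moreover, $\theta(u)\ge1/2$ for $u\ge1/2$, and $\theta(u)\le9^{-q}$ for $-B\le u\le0$.

**Step 4. Blending the candidates.** Put
$$h=\sum_J\Big(\prod_t\theta(\langle w_t,h_J\rangle)\Big)h_J .$$
Fix $t$ and consider $\langle w_t,h\rangle$. The candidate $h^\circ$ contributes at least $2^{-r-1}$. A candidate with $\langle w_t,h_J\rangle<0$ contributes at least $-B\,9^{-q}$. All other contributions are nonnegative. Thus
$$\langle w_t,h\rangle\ge2^{-r-1}-2^rB\,9^{-q}>0.$$

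Each of the $2^r$ summands of $h$ is a ratio of polynomials in $D$ of degree $O(k^2q\Lambda)$, with a positive denominator. Multiply $h$ by the product of these denominators. The result is a polynomial vector $\tilde h_s(D)$ of degree
$$d=O(2^kk^2q\Lambda)=2^{O(k)}\log^2(|T|/\gamma),$$
and $\langle w_t,\tilde h_s(D)\rangle>0$ on $\mathcal C_\gamma$.

**Step 5. From polynomials to samples.** Draw $d$ samples $Z^1,\dots,Z^d$. In $\tilde h_s$, replace each monomial $D(\xi_1)\cdots D(\xi_j)$ by $\prod_{l\le j}\mathbf 1\{Z^l=\xi_l\}$. This gives $\hat h_s$ with $\mathbb E\hat h_s=\tilde h_s(D)$.

By compactness, $\langle w_{s,t}(D),\tilde h_s(D)\rangle$ has a positive lower bound over $D\in\mathcal C_\gamma$, all bidders, and all $s\ne t$. Let $K$ be its reciprocal. Then (5) gives (2), using $d+1$ samples. ∎

### C. Proof of Theorem 3: General Setting

**Step 1. Empirical scores.** Let $\hat D$ be the empirical distribution of $M$ samples, and let $e=\|\hat D-D\|_1$. Then $\mathbb Ee\le\sum_{\xi\in T}\sqrt{D(\xi)/M}\le\sqrt{|T|/M}$. For $\hat h_s$ as in Section 4.2.2 and $t\ne s$, (1) gives
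$$|\operatorname{mar}(\hat D)-\operatorname{mar}(D)|\le2e,\qquad \langle w_{s,t}(D),\hat h_s\rangle\ge\operatorname{mar}(\hat D)-2e. \tag{7}$$

In particular, if $D\in\mathcal C_\gamma$ and $M\ge64|T|/\gamma^2$, the last inner product has mean at least $\gamma-4\,\mathbb Ee\ge\gamma/2$. Taking $K=2/\gamma$ in (4) proves the claim in Section 4.1.3.

Now return to the mechanism. Call level $j$ *accurate* if $e\le\gamma_j/8$. By Markov's inequality, given that level $j$ is selected, it is inaccurate with probability at most $\delta_j=4^{-j}/8$. Note that $\sum_jK_j\delta_j=2$.

**Step 2. Sample count and integrability.** The expected number of samples is $\sum_jq_j(M_j+1)=\eta$. The expected absolute stake is at most
$$\sum_j2K_j\Pr[\text{(6) holds}\mid\text{level }j].$$
For all but finitely many $j$ we have $4\gamma_j<\operatorname{mar}(D)$. For these $j$, (6) and (7) force the level to be inaccurate. Hence the sum is finite, and we may take expectations level by level.

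**Step 3. Incentives.** Absorb the indicator of (6) into $\hat h_s$ and apply (5). At every level, the truthful stake has mean zero. For $t\ne s$,
$$\mathbb E\big[\mathbf 1\{t_i=t\}\sigma_i(s)\big]=\sum_jK_j\,\mathbb E\big[\mathbf 1\{\text{(6) holds}\}\langle w_{s,t}(D),\hat h_s\rangle\,\big|\,\text{level }j\big].$$

When a level is accurate and (6) holds, the inner product is at least $\gamma_j/4$ by (7). In every case it is at least $-1/2$ by (1). So inaccurate outcomes contribute at least $-\frac12\sum_jK_j\delta_j=-1$ in total, and accurate outcomes contribute nonnegative amounts.

Since $0<\operatorname{mar}(D)\le1/2$, some $j\ge1$ has $\gamma_j\le\operatorname{mar}(D)<2\gamma_j$. Whenever this level is accurate, (6) holds. Its accurate outcomes therefore contribute at least $K_j(\gamma_j/4)(1-\delta_j)\ge3$. The total is at least 2, and Lemma 1 applies. ∎

### D. Proof of Theorem 4: The Lower Bound under the Rank Condition

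**Step 1. Every mechanism defines a polynomial.** Consider a mechanism with $N$ samples. Let $a_i=\min T_i$, and define $G_i(D)\in\mathbb R^{T_{-i}}$ by
$$G_i(D)(z)=\sum_{Z\in T^N}\Big(\prod_{l=1}^N D(Z^l)\Big)\big(p_i(a_i,z,Z)-a_i\,x_i(a_i,z,Z)\big).$$
Its entries are homogeneous polynomials of degree $N$ in $D$, possibly zero.

**Lemma 2.** *If the mechanism extracts the full surplus under a full-support prior $D$, it allocates efficiently, and*
$$\langle D_{a_i},G_i(D)\rangle=0,\qquad\langle D_t,G_i(D)\rangle\ge0\quad(t\ne a_i).$$
*The inequalities are strict if type $a_i$ receives the item with positive probability.*

*Proof.* Revenue equals welfare minus the bidders' expected payoffs. By IR, full extraction forces an efficient allocation and $U_i(t,t)=0$ for all $i,t$. The case $t=a_i$ gives the equality.

BIC then gives $U_i(t,a_i)\le0$. Multiplying by $m_t$ and rearranging,
$$\langle D_t,G_i(D)\rangle\ge(t-a_i)\sum_zD_t(z)\,\mathbb E_Z\,x_i(a_i,z,Z).$$
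The right side is nonnegative. By full support, it is positive in the stated case. ∎

**Step 2. Passing to a limit.** Full-support priors satisfying the rank condition are dense among all priors. Choose a dense sequence $D^1,D^2,\dots$ of them. Suppose that for every $j$, some mechanism with $N$ samples extracts the full surplus on $\{D^1,\dots,D^j\}$. We will show that $N\ge2k-1$, which proves the theorem.

For the $j$th mechanism, form the tuple of polynomials $H_{i,t}(D)=\langle D_t,G_i(D)\rangle$. This tuple is nonzero. Indeed, efficiency requires the item to be allocated at the profile $(a_1,\dots,a_n)$, so Lemma 2 is strict for some bidder.

Tuples of this form, with arbitrary homogeneous $G_i$ of degree $N$, make up a finite-dimensional linear space. Scale each tuple to unit norm and take a convergent subsequence. The limit is a nonzero tuple of the same form. It satisfies the equality and weak inequalities of Lemma 2 at every $D^j$. By density and homogeneity, it satisfies them at every array with positive entries.

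Fix $i$ and $t$ with $H_{i,t}\not\equiv0$, and order the rows so that $a_i$ comes first. Choose a positive $k\times|T_{-i}|$ matrix $Q$ with $H_{i,t}(Q)\ne0$. For $k\times k$ matrices $A$, put
$$f(A)=H_{i,t}(AQ).$$
This polynomial is homogeneous of degree $N+1$ and nonnegative on positive matrices. It is nonzero because $f(I)\ne0$.

**Step 3. The squared determinant divides $f$.** Let $\mathcal S$ be the set of matrices whose rows $A_2,\dots,A_k$ are positive and linearly independent, and whose first row is $\sum_{r\ge2}c_rA_r$ with all $c_r>0$.

For $A\in\mathcal S$, the rows of $D=AQ$ satisfy the same relation. Hence
$$0=\langle D_1,G_i(D)\rangle=\sum_{r\ge2}c_r\langle D_r,G_i(D)\rangle.$$
Every term is nonnegative, so every term vanishes. Thus $f=0$ on $\mathcal S$.

Any polynomial that vanishes on $\mathcal S$ is divisible by $\det$. To see this, substitute $A_1=\sum_rc_rA_r$. The resulting polynomial in $(A_2,\dots,A_k,c)$ vanishes on an open set, and hence identically, also at complex arguments. So the original polynomial vanishes on all singular complex matrices whose last $k-1$ rows are independent. These are dense in the irreducible hypersurface $\{\det=0\}$. As $\det$ is irreducible, the Nullstellensatz gives the claim.

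Write $f=\det\cdot f_1$. Each point of $\mathcal S$ is an interior minimum of $f$ over the positive matrices. There,
$$0=\nabla f=f_1\,\nabla\det .$$
We have $\nabla\det\ne0$ on $\mathcal S$, because the last $k-1$ rows are independent. So $f_1$ vanishes on $\mathcal S$ too. Therefore $\det^2$ divides $f$, and $N+1\ge2k$. ∎

### E. Proof of Theorem 5: The Lower Bound under Convex Independence

**Step 1. The priors.** Bidder 2 has seven types. Bidder 1 has a lowest type $a$ and eight further types labeled $(r,\pm)$ for $r=1,\dots,4$. Every value of bidder 1 exceeds every value of bidder 2.

Let $u\in\mathbb R^7$ be the uniform distribution. Fix a basis $e_1,\dots,e_4,f_1,f_2$ of the vectors with coordinate sum zero, with all entries at most $1/30$ in absolute value. For $0<\varepsilon\le1/2$ and $\varepsilon\le|\lambda|\le1$, put
$$v_1=f_1,\qquad v_2=f_2,\qquad v_3=\lambda(\varepsilon f_1-f_2),\qquad v_4=\lambda(f_1-\varepsilon f_2).$$
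Under the prior $D^\lambda$, bidder 1's type is uniform, and his beliefs are
$$\mu_a=u,\qquad\mu_{r,\pm}=u\pm e_r+v_r .$$
All entries are positive, and $D^\lambda$ is affine in $\lambda$.

**Step 2. The margin is at least $c\varepsilon^2$.** The belief $\mu_{r,\pm}$ is separated from all the others, with gap 1, by the coordinate functional of $e_r$ taken with the appropriate sign.

For $\mu_a$, take a functional that vanishes on $u,e_1,\dots,e_4$. Let its values on $(f_1,f_2)$ be $(1,\varepsilon/2)$ if $\lambda>0$, and $(\varepsilon/2,1)$ if $\lambda<0$. It is at least $\varepsilon^2/2$ on each $v_r$. All these functionals have bounded norm, since the basis is fixed. So bidder 1's margin is at least a constant times $\varepsilon^2$.

The beliefs span $\mathbb R^7$ for every $(\lambda,\varepsilon)\in[-1,1]\times[0,1/2]$. Bidder 2 therefore satisfies the rank condition on this compact set, and his margin is bounded below by a constant.

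Thus $\operatorname{mar}(D^\lambda)\ge c\varepsilon^2$ for an absolute constant $c>0$. Set $\varepsilon=\sqrt{\gamma/c}$, so that every $D^\lambda$ lies in $\mathcal C_\gamma$.

**Step 3. A ratio that must switch.** Suppose a mechanism with $N$ samples extracts the full surplus on $\mathcal C_\gamma$. Write $G=G_1(D^\lambda)$. Efficiency gives the item to bidder 1, so Lemma 2 yields $\langle u,G\rangle=0$ and $\langle\mu_{r,\pm},G\rangle>0$. Adding the inequalities for the two signs gives $\langle v_r,G\rangle>0$.

The functions $y_j(\lambda)=\langle f_j,G\rangle$ are polynomials in $\lambda$ of degree at most $N$. For $\varepsilon\le|\lambda|\le1$ they satisfy
$$y_1>0,\qquad y_2>0,\qquad\lambda(\varepsilon y_1-y_2)>0,\qquad\lambda(y_1-\varepsilon y_2)>0.$$
So $R=y_1/y_2$ has $R(\lambda)>1/\varepsilon$ and $0<R(-\lambda)<\varepsilon$ for all $\lambda\in[\varepsilon,1]$. Consequently,
$$\int_\varepsilon^1\ln\frac{R(\lambda)}{R(-\lambda)}\,\frac{d\lambda}{\lambda}\ge2\ln^2(1/\varepsilon). \tag{8}$$

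**Step 4. The degree bound.** Factor $y_1$ and $y_2$ over $\mathbb C$. A root at zero contributes nothing to (8). For a root $\zeta\ne0$, both $|\lambda-\zeta|$ and $|\lambda+\zeta|$ lie between $\big|\lambda-|\zeta|\big|$ and $\lambda+|\zeta|$. Its contribution therefore has absolute value at most
$$\int_0^\infty\ln\left|\frac{\lambda+|\zeta|}{\lambda-|\zeta|}\right|\frac{d\lambda}{\lambda}=2\int_0^1\ln\frac{1+y}{1-y}\,\frac{dy}{y}=\frac{\pi^2}{2}.$$
There are at most $2N$ roots, so
$$N\pi^2\ge2\ln^2(1/\varepsilon)=\tfrac12\ln^2(c/\gamma).\qquad∎$$

## References

Albert, M., V. Conitzer, P. Stone. 2017. Mechanism design with unknown correlated distributions: Can we learn optimal mechanisms? *AAMAS*.

Albert, M., V. Conitzer, G. Lopomo, P. Stone. 2022. Mechanism design for correlated valuations: Efficient methods for revenue maximization. *Operations Research* 70(1).

Aznag, A., R. Bowers, R. Cummings, J. Hartline, M. vonAllmen, B. Waggoner. 2026. Sample complexity of peer prediction. arXiv:2608.16838.

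Beigel, R., N. Reingold, D. Spielman. 1995. PP is closed under intersection. *Journal of Computer and System Sciences* 50(2).

Cai, Y., A. Oikonomou, G. Velegkas, M. Zhao. 2021. An efficient ε-BIC to BIC transformation and its application to black-box reduction in revenue maximization. *SODA*.

Caillaud, B., J. Robert. 2005. Implementation of the revenue-maximizing auction by an ignorant seller. *Review of Economic Design* 9.

Crémer, J., R. McLean. 1985. Optimal selling strategies under uncertainty for a discriminating monopolist when demands are interdependent. *Econometrica* 53(2).

Crémer, J., R. McLean. 1988. Full extraction of the surplus in Bayesian and dominant strategy auctions. *Econometrica* 56(6).

Dasgupta, A., A. Ghosh. 2013. Crowdsourced judgement elicitation with endogenous proficiency. *WWW*.

Fu, H., N. Haghpanah, J. Hartline, R. Kleinberg. 2021. Full surplus extraction from samples. *Journal of Economic Theory* 193. Preliminary version in *EC* 2014.

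Gonczarowski, Y., S. M. Weinberg. 2021. The sample complexity of up-to-ε multi-dimensional revenue maximization. *Journal of the ACM* 68(3).

Kong, Y. 2020. Dominantly truthful multi-task peer prediction with a constant number of tasks. *SODA*.

Lopomo, G., L. Rigotti, C. Shannon. 2022. Uncertainty and robustness of surplus extraction. *Journal of Economic Theory* 199.

Luo, Y., N. B. Shah, J. Huang, J. Walrand. 2016. Parametric prediction from parametric agents. arXiv:1602.07435.

McAfee, R. P., P. Reny. 1992. Correlated information and mechanism design. *Econometrica* 60(2).

Newman, D. J. 1964. Rational approximation to |x|. *Michigan Mathematical Journal* 11.

Rhee, C.-H., P. Glynn. 2015. Unbiased estimation with square root convergence for SDE models. *Operations Research* 63(5).

Robert, J. 1991. Continuity in auction design. *Journal of Economic Theory* 55(1).
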